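# Dipion decays of heavy baryons: a sum rule and an optimal bound for the direct coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct two-pion vertex of the excited heavy baryons has so far been either dropped or taken from a model. In the narrow-resonance approximation, we express it as a convergent sum over baryon poles and bound this sum from both sides with the algebra of the axial charges. For the P-wave $\Lambda_Q$ doublet the bound is optimal and gives $-2.0\le c\le 1.2\ \mathrm{GeV}^{-1}$, whereas the direct term in current use corresponds to about $4\ \mathrm{GeV}^{-1}$. We also derive the threshold $\pi\pi$ rescattering correction in closed form and present the dipion widths of $\Lambda_b(5912)$ and $\Lambda_b(5920)$.

## 1 Introduction

In 2020, the LHCb Collaboration measured the masses of $\Lambda_b(5912)$ and $\Lambda_b(5920)$ precisely in the $\Lambda_b\pi^+\pi^-$ channel [1]. Later, Belle analyzed the Dalitz plot of their charmed partner $\Lambda_c(2625)$ [2], and BESIII measured its absolute branching fraction [3]. The data used below are listed in Table 1. For all three states the S-wave $\Sigma_Q^{(*)}\pi$ channel is closed, so their decays are sensitive to the direct emission of a pion pair.

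**Table 1.** Masses above the ground-state $\Lambda_Q$, and total widths, in MeV [1,2,4]. The $\Sigma_Q^{(*)}$ masses are averages over the two measured outer charge states.

| State | $J^P$ | $M-M_{\Lambda_Q}$ | Width |
|---|---|---|---|
| $\Lambda_b(5912)$ | $1/2^-$ | 292.58 | $<0.25$ |
| $\Lambda_b(5920)$ | $3/2^-$ | 300.48 | $<0.19$ |
| $\Sigma_b^{\pm}$ | $1/2^+$ | 193.50 | 5.0, 5.3 |
| $\Sigma_b^{*\pm}$ | $3/2^+$ | 212.93 | 9.4, 10.4 |
| $\Lambda_c(2625)$ | $3/2^-$ | 341.52 | $<0.52$ |
| $\Sigma_c^{*}$ | $3/2^+$ | 231.99 | 15 |

Theoretically, Mu, Wang, Chen, Liu and Zhu [5] surveyed the dipion decays in the quark pair creation model, with the pions coming from a $\sigma$ or $\rho$ meson. The chiral treatments of Refs. [6–9] use the $\Sigma_Q^{(*)}$ poles instead. Kawakami and Harada [10] obtained a direct term from a chiral-partner assumption. Arifi, Nagahiro and Hosaka [11] added this term to quark-model pole amplitudes, and their amplitude was the basis of the Belle fit. Ponkhuha, Arifi and Samart [12] extended it to the bottom baryons. To our knowledge, no bound on the direct coupling is available.

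In this work we derive such a bound. Our tool is Weinberg's algebraic realization of chiral symmetry [13], which Beane applied to the heavy mesons [14]. Its diagonal relations are the Adler–Weisberger sum rules of Pirjol and Yan [7]. Dispersive constraints on *elastic* contact terms are also known [15]. The new step is to treat the *transition* contact term, whose spectral sum has no definite sign.

Section 2 contains the derivations and Section 3 the numerical results. Section 4 discusses their consequences and limitations.

## 2 The dipion decay amplitudes of the heavy baryons

Consider $i\to f\,\pi^a(p_1)\pi^b(p_2)$ with a static heavy quark. The baryons have the same isospin $I$, are normalized nonrelativistically, and are labeled by the spin-parity $j^P$ of their light degrees of freedom. We write

$$
\Delta=M_i-M_f=E_1+E_2,\qquad \delta_n=M_n-M_f,\qquad \mathbf P=\mathbf p_1+\mathbf p_2,\qquad s=\Delta^2-\mathbf P^2 .
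$$

The pion mass is $m$ and its decay constant is $F=92.4$ MeV. We study the isoscalar dipion amplitude $\mathcal A=\frac13\sum_a\mathcal A^{aa}$.

### 2.1 The direct couplings

Isoscalar two-pion contact terms start at second chiral order. In terms of the axial field $u_\mu$ and the mass term $\chi_+$, the operators are:

- three scalars, $\langle\chi_+\rangle$, $\langle u_0^2\rangle$ and $\langle\mathbf u^2\rangle$;
- one polar vector, $\langle u_0u_k\rangle$;
- one traceless tensor, $\langle u_ku_l-\frac13\delta_{kl}\mathbf u^2\rangle$.

By the Wigner–Eckart theorem, a parity-changing transition has at most one direct coupling, that of the vector. A parity-conserving transition with $j_i\ne j_f$ also has at most one, that of the tensor.

For massless pions moving along a common direction $\mathbf n$, these two operators are proportional to $E_1E_2n_k$ and $E_1E_2(n_kn_l-\frac13\delta_{kl})$. Neither vanishes, so the collinear amplitude determines the direct coupling in both cases.

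The $\sigma$ exchange of Ref. [5] enters these transitions only at higher order. Chiral symmetry makes the $\sigma\pi\pi$ vertex of second order, and the baryon vertex supplies at least one power of $\mathbf P$.

### 2.2 The sum rule

Set $m=0$ and $\mathbf p_{1,2}=E_{1,2}\mathbf n$. The light helicity along $\mathbf n$ is conserved, and we fix its value. Following Ref. [13], we write the amplitude for $\alpha\to\beta\pi^a$ as $(iE/F)\langle\beta|X^a|\alpha\rangle$, where $X^a$ is a Hermitian isovector matrix. We assume the following.

1. The baryons have zero width, so the collinear amplitude is meromorphic in $E_2$, with only one-baryon poles.
2. $\mathcal A=o(|E_2|^2)$ on a sequence of circles whose radii tend to infinity. Regge behavior, with intercept at most one, is well within this limit.
3. Weinberg's relation holds, with $T^c$ the isospin generator:
$$[X^a,X^b]=i\epsilon^{abc}T^c. \tag{1}$$
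It follows from current algebra for zero-width states when the isovector Regge intercept is below one [13].
4. There are no exotic isospins. Nonstrange heavy baryons have $I=0$ or $1$, and singly strange ones have $I=1/2$.

Let $\Pi_n$ project on the level $n$, and define

$$
Z^{(n)}_{\alpha\beta}=\frac13\sum_a\langle\alpha|X^a\Pi_nX^a|\beta\rangle,\qquad \alpha,\beta\in\{f,i\}. \tag{2}
$$

Each $Z^{(n)}$ is a positive semidefinite $2\times2$ matrix. By time reversal we can take it real.

We first bound $\sum_nZ^{(n)}$. In the nonstrange sector, isospin symmetry and assumption 4 give, in a Cartesian basis,

$$
\langle n,b|X^a|\alpha\rangle=\delta^{ab}G_{n\alpha},\qquad
\langle n,b|X^a|n',c\rangle=-i\epsilon^{abc}Y_{nn'} ,
$$

where $\alpha$ is isoscalar and $n,n'$ are isovector. Between isovector states with indices $c,d$, both sides of Eq. (1) are multiples of $\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc}$. Comparing the coefficients gives

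$$
GG^\dagger+Y^2=1. \tag{3}
$$

On isoscalar states, $\frac13\sum_aX^aX^a=G^\dagger G$, and this is at most $1$ because Eq. (3) implies $\|G\|\le1$. On isovector states the same operator equals $\frac13(GG^\dagger+2Y^2)=\frac13(1+Y^2)\le\frac23$. For $I=1/2$ we have $X^a=\frac12\tau^a\Gamma$, and Eq. (1) gives $\Gamma^2=1$. Hence

$$
\sum_nZ^{(n)}\le N_I\,\mathbb 1,\qquad N_0=1,\quad N_{1/2}=\tfrac14,\quad N_1=\tfrac23 . \tag{4}
$$

Now consider $\Phi=F^2\mathcal A/(E_1E_2)$ as a function of $E_2$. The level $n$ produces the pole

$$
\mathcal A\simeq\frac{iE_1}{F}\,\frac{iE_2}{F}\,\frac{Z^{(n)}_{fi}}{\Delta-\delta_n-E_1}
=\frac{E_1E_2}{F^2}\,\frac{Z^{(n)}_{fi}}{\delta_n-E_2},
$$

and a crossed pole with $E_1\leftrightarrow E_2$.

By Adler's theorem [16], when a pion momentum vanishes, only the graphs with that pion attached to an external baryon survive. These are the terms $n=f$ and $n=i$. Dividing by $E_1E_2$ therefore creates no further singularity.

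By assumption 2, $\Phi\to0$ on the large circles. Cauchy's theorem then expresses $\Phi$ as the sum of its pole terms:

$$
\mathcal A=\frac{E_1E_2}{F^2}\sum_nZ^{(n)}_{fi}\left[\frac1{\delta_n-E_1}+\frac1{\delta_n-E_2}\right]. \tag{5}
$$

The series converges absolutely by Eq. (4). Equation (5) is a static version of the forward pole expansions used in Ref. [13]. It contains no subtraction constant, so the direct coupling is not a free parameter.

### 2.3 The bound

Let $\mathcal S$ be the set of levels that are kept as explicit poles. The others contribute $E_1E_2[R(E_1)+R(E_2)]/F^2$, where

$$
R(E)=\sum_{n\notin\mathcal S}\frac{Z^{(n)}_{fi}}{\delta_n-E}. \tag{6}
$$

Let $\delta'$ be a lower limit for $\delta_n$ among the nonzero terms of this sum, and take $E<\delta'$. Define

$$
B=N_I\mathbb 1-\sum_{n\in\mathcal S}Z^{(n)},\qquad
U={\sum_{n\notin\mathcal S}}'\ \frac{\delta'-E}{\delta_n-E}\,Z^{(n)},
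$$

where the prime restricts the sum to levels with $Z^{(n)}_{fi}\neq0$. The weights lie between 0 and 1, so Eq. (4) shows that both $U$ and $U'=B-U$ are positive semidefinite. Therefore

$$
|2U_{fi}-B_{fi}|=|U_{fi}-U'_{fi}|
\le\sqrt{U_{ff}U_{ii}}+\sqrt{U'_{ff}U'_{ii}}
\le\sqrt{B_{ff}B_{ii}},
$$

where the last step is the Cauchy–Schwarz inequality. Since $U_{fi}=(\delta'-E)R(E)$, we arrive at our main result:

$$
\boxed{\ \frac{B_{fi}-\sqrt{B_{ff}B_{ii}}}{2(\delta'-E)}\ \le\ R(E)\ \le\ \frac{B_{fi}+\sqrt{B_{ff}B_{ii}}}{2(\delta'-E)}\ } \tag{7}
$$

It holds for the $\Lambda_Q$, $\Xi_Q$ and $\Sigma_Q$ families at any orbital or radial excitation. The number, spins and couplings of the omitted states are arbitrary. Repeating the argument with $N_I\mathbb 1$ in place of $B$ gives a weaker bound that needs no coupling as input:

$$
|R(E)|\le\frac{N_I}{2(\delta'-E)}. \tag{8}
$$

For $I=0$ with one explicit level, Eq. (7) is optimal. To see this, write $B=\mathbb 1-vv^T$, where $v$ contains the couplings of that level to $f$ and $i$. Let $b_f$ and $b_i$ be the columns of $B^{1/2}$, and let $e_\pm$ be the unit vector along $b_f/|b_f|\pm b_i/|b_i|$. Then $w=B^{1/2}e_\pm$ satisfies

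$$
w_fw_i=\tfrac12\left(B_{fi}\pm\sqrt{B_{ff}B_{ii}}\right),\qquad vv^T+ww^T\le\mathbb 1 .
$$

Place one more isovector level at $\delta'$, with couplings $w$. The matrix $G_0$ with rows $v^T$ and $w^T$ has norm at most one. Add two isoscalar levels by setting

$$
G=\left(G_0,\ \sqrt{\mathbb 1-G_0G_0^T}\right),\qquad Y=0 .
$$

Equation (3) now holds. The remaining blocks of the commutator in Eq. (1) vanish, since they are either symmetric in $a,b$ or proportional to $YG$. Both ends of Eq. (7) are thus attained by solutions of the algebra at the given helicity. Degenerate cases follow by taking limits.

### 2.4 The P-wave $\Lambda_Q$ doublet

Take $i$ to be the $j^P=1^-$ doublet with polarization $\boldsymbol\epsilon$, and $f=\Lambda_Q$. Let $\mathcal S$ be the ground-state $\Sigma_Q$ doublet, lying at $\delta$. Through next-to-leading order (NLO),

$$
F^2\mathcal A=
g\,\frac{hE_1\,\boldsymbol\epsilon\cdot\mathbf p_2+d\left[(\boldsymbol\epsilon\cdot\mathbf p_1)(\mathbf p_1\cdot\mathbf p_2)-\frac13\mathbf p_1^2\,\boldsymbol\epsilon\cdot\mathbf p_2\right]}{\delta-E_2}
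+c\,E_1\,\boldsymbol\epsilon\cdot\mathbf p_2+(1\leftrightarrow2). \tag{9}
$$

Here $g$ is the P-wave $\Sigma_Q\Lambda_Q\pi$ coupling, $h$ and $d$ are the S- and D-wave couplings of $i$ to $\Sigma_Q\pi$, and $c$ is the direct coupling. In the notation of Ref. [7], $g^2=\frac32g_2^2$ and $h^2=\frac12h_2^2$. We choose phases with $g,h>0$.

We define $g$ and $h$ as residues, so that energy-dependent NLO corrections to their vertices are absorbed in $c$. The only other NLO term is a piece of the S-wave vertex proportional to $m^2$. For $E_1\simeq m$ it amounts to a shift of $h$.

Put $\omega=\Delta-\delta$, so that $E_1=\omega+(\delta-E_2)$. For massless collinear pions and $\boldsymbol\epsilon=\mathbf n$, Eq. (9) becomes

$$
\frac{F^2\mathcal A}{E_1E_2}=\frac{gH}{\delta-E_1}+\frac{gH}{\delta-E_2}+2c+\frac43gd,\qquad H=h+\frac23d\,\omega .
$$

We match this to Eq. (5) at $E_1=E_2$. Another matching point would change $c$ only at higher order. The result is

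$$
c=R(\Delta/2)-\tfrac23gd. \tag{10}
$$

Equation (7) with $v=(g,H)$ then gives

$$
\left|\,c+\frac23gd+\frac{gH}{2\delta'-\Delta}\right|\le\frac{\sqrt{(1-g^2)(1-H^2)}}{2\delta'-\Delta}. \tag{11}
$$

### 2.5 Rescattering and the decay width

The leading $\pi\pi$ rescattering is one order beyond Eq. (9), but it is known to be large near threshold, as in $\eta\to3\pi$ [17]. The leading part of Eq. (9) can be written as

$$
\mathcal A_{\rm LO}=\frac{gh}{F^2}\,\boldsymbol\epsilon\cdot\left[\mathbf P+\frac{\omega\,\mathbf p_1}{\delta-E_1}+\frac{\omega\,\mathbf p_2}{\delta-E_2}\right]. \tag{12}
$$

The on-shell isoscalar $\pi\pi$ amplitude is $(2s-m^2)/F^2$ [18]. Up to terms without a two-pion cut, the one-loop correction is therefore

$$
\mathcal A_{\pi\pi}=\frac{2s-m^2}{2F^2}\int\frac{d^4l}{i(2\pi)^4}\frac{\mathcal A_{\rm LO}(l,P-l)}{(m^2-l^2)\,[m^2-(P-l)^2]}
=\frac{gh}{F^2}\,\boldsymbol\epsilon\cdot\mathbf P\ \frac{2s-m^2}{32\pi^2F^2}\,K(s).
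$$

Combine the pion propagators with a parameter $x$, and the static propagator with a parameter $2\nu$. The momentum shift replaces $\boldsymbol\epsilon\cdot\mathbf l$ by $x\,\boldsymbol\epsilon\cdot\mathbf P$. With $D=m^2-x(1-x)s$ and the $\overline{\rm MS}$ scale $\mu$, we obtain

$$
K(s)=-\int_0^1dx\,\ln\frac{D}{\mu^2}+4\omega\int_0^1x\,dx\int_0^\infty\frac{d\nu}{\nu^2+2\nu(\delta-x\Delta)+D}. \tag{13}
$$

This correction vanishes at $s=m=0$, so it does not affect the matching in Eq. (10).

At threshold, $\Delta=2m$ and $s=4m^2$. Set $k=(\delta-m)/m$, with $0<k<1$, and $x=(1-u)/2$. Then $K=2+\ln(\mu^2/m^2)+(1-k)J(k)$, where

$$
J(k)=\int_{-1}^1du\,(1-u)\int_0^\infty\frac{d\nu}{(\nu+u)^2+2k\nu}.
$$

With $z^2=|1+2u/k|$, the inner integral is $\frac1{kz}\ln\left|\frac{z+1}{z-1}\right|$ for $u>-k/2$ and $\frac2{kz}\arctan z$ for $u<-k/2$. Writing $z_\pm=\sqrt{2/k\pm1}$ and integrating by parts,

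$$
\begin{aligned}
J&=\int_0^{z_+}\!dz\left[1+\frac k2-\frac{kz^2}2\right]\ln\left|\frac{z+1}{z-1}\right|
+2\int_0^{z_-}\!dz\left[1+\frac k2+\frac{kz^2}2\right]\arctan z\\
&=\frac{2+k}{3}\,z_+\ln\frac{z_++1}{z_+-1}+\frac{8+2k}{3}\,z_-\arctan z_--\frac23 .
\end{aligned} \tag{14}
$$

At threshold the bracket in Eq. (12) equals $\mathbf P/k$. Rescattering thus multiplies the pole amplitude by $1+\eta$, where

$$
\eta=\frac{7m^2k}{32\pi^2F^2}\left[2+\ln\frac{\mu^2}{m^2}+(1-k)J(k)\right]. \tag{15}
$$

We use this threshold value over the whole Dalitz plot.

The S-wave vertex conserves the total baryon spin. With physical masses, $\delta$ therefore refers to $\Sigma_Q$ for the $1/2^-$ state and to $\Sigma_Q^*$ for the $3/2^-$ state.

The static phase space is $(8\pi^3)^{-1}\int dE_2\,|\mathbf p_1||\mathbf p_2|$. The angular average removes the terms in $\mathbf p_1\cdot\mathbf p_2$ and all interference with the $d$ term. The square of the $d$ term contributes less than 1% to the $\Lambda_b$ decays. In $\Lambda_c(2625)$ it gives the $\Sigma_c(2455)$ bands, which we leave out. The width is then

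$$
\Gamma=W_2\,[gh(1+\eta)]^2+2W_1\,gh(1+\eta)\,c+W_0\,c^2,
$$
$$
W_r=\frac{\xi}{12\pi^3F^4}\int_m^{\Delta-m}dE_2\,\frac{|\mathbf p_1||\mathbf p_2|^3E_1^2}{(\delta-E_2)^r}, \tag{16}
$$

with $\xi=1$ for $\pi^+\pi^-$ and $\xi=\frac12$ for $\pi^0\pi^0$.

## 3 Numerical results

The calculation requires four parameters.

- **$g$.** The $\Sigma_b^{(*)}$ widths in Table 1, with $\Gamma=g^2p^3/(6\pi F^2)$, give $g=0.61$.
- **$h$.** The CDF value $h_2^2=0.36\pm0.08$ from $\Lambda_c(2595)$ [19] gives $h=0.42\pm0.05$.
- **$d$.** Each charged $\Sigma_c\pi$ mode of $\Lambda_c(2625)$ is 5.2% of the $\Lambda_c\pi^+\pi^-$ mode [2], whose branching fraction is about one half [3]. The limit on the total width then gives $\Gamma(\Sigma_c\pi)<0.014$ MeV. With $\Gamma=d^2p^5/(18\pi F^2)$ and $p\simeq102$ MeV, this means $|d|\le0.8\ \mathrm{GeV}^{-1}$.
- **$\delta'$.** The lightest observed excited $\Sigma_b$ lies 477 MeV above $\Lambda_b$ [4], and the quark model places the other P-wave levels near it [20]. We take $\delta'=450$ MeV.

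### 3.1 $1P$ states

The spin-averaged bottom masses give $\Delta=298$ MeV and $\omega=91$ MeV. For $d=0$, Eq. (11) gives $-1.6\le c\le0.8\ \mathrm{GeV}^{-1}$. Allowing either sign of $d$, we find

$$
-2.0\ \mathrm{GeV}^{-1}\le c\le1.2\ \mathrm{GeV}^{-1}. \tag{17}
$$

The direct term of Refs. [11,12] is $g\,\boldsymbol\epsilon\cdot\mathbf P/F^2$. Near threshold it acts like $c\simeq g/E_1\simeq4\ \mathrm{GeV}^{-1}$, more than three times the upper limit. To admit this value at the same $\delta'$, the constant $N_0=1$ in Eq. (4) would have to be raised to about 2.7.

Table 2 lists the coefficients of Eq. (16), with $m=139.57$ or $134.98$ MeV, and the values of $\eta$ for $\mu=770$ MeV. We use the charged-pion $\eta$ in both modes. Varying $\mu$ from 0.5 to 1 GeV changes $\eta$ by about 0.02.

After the substitution $E_2=m+(\Delta-2m)t$, the integrands are $\sqrt{t(1-t)}$ times smooth functions. We evaluated them by hand with the three-point Gauss–Chebyshev rule, which has nodes $\frac12$ and $\frac12\pm\frac1{\sqrt8}$, with weights $\frac\pi{16}$ and $\frac\pi{32}$.

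**Table 2.** Coefficients giving $\Gamma$ in keV for $c$ in $\mathrm{GeV}^{-1}$.

| Decay | $W_2$ | $W_1$ | $W_0$ | $\eta$ |
|---|---|---|---|---|
| $\Lambda_b(5912)$, $\pi^+\pi^-$ | 14.7 | 0.665 | 0.0302 | 0.20 |
| $\Lambda_b(5912)$, $\pi^0\pi^0$ | 35.9 | 1.56 | 0.0690 | 0.20 |
| $\Lambda_b(5920)$, $\pi^+\pi^-$ | 36.4 | 2.17 | 0.130 | 0.22 |
| $\Lambda_b(5920)$, $\pi^0\pi^0$ | 53.6 | 3.10 | 0.182 | 0.22 |
| $\Lambda_c(2625)$, $\pi^+\pi^-$ | 1830 | 89 | 4.6 | 0.24 |

**Table 3.** Dipion widths in keV. The last two columns show the range allowed by Eq. (17) at the central $g$ and $h$. For $\Lambda_c(2625)$ they exclude the $\Sigma_c(2455)$ bands, which contribute 57 keV to the entry from Ref. [12].

| Decay | Ref. [5] | Ref. [10] | Ref. [12] | NLO ($\eta=0$) | With rescattering |
|---|---|---|---|---|---|
| $\Lambda_b(5912)$, $\pi^+\pi^-$ | 0.53–0.77 | 0.67–4.4 | 3.1 | 0.4–1.4 | 0.7–1.9 |
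| $\Lambda_b(5912)$, $\pi^0\pi^0$ | – | 1.4–6.0 | 7.7 | 1.0–3.4 | 1.7–4.6 |
| $\Lambda_b(5920)$, $\pi^+\pi^-$ | 1.6–2.4 | 0.75–13 | 9 | 0.7–3.9 | 1.4–5.4 |
| $\Lambda_b(5920)$, $\pi^0\pi^0$ | – | 2.2–12 | 13 | 1.1–5.7 | 2.1–7.8 |
| $\Lambda_c(2625)$, $\pi^+\pi^-$ | 20–31 | 62–507 | 325 | 47–180 | 90–260 |

The widths are collected in Table 3. With rescattering, the total dipion widths are

$$
\Gamma[\Lambda_b(5912)]=2.4\text{–}6.6\ \mathrm{keV},\qquad
\Gamma[\Lambda_b(5920)]=3.5\text{–}13\ \mathrm{keV}.
$$

Including the error of $h$ widens the two $\pi^+\pi^-$ ranges to 0.5–2.3 keV and 0.9–6.5 keV. Their upper ends are about half those of Ref. [10] and lie below the values of Ref. [12].

Ratios are more stable. Over the interval (17), the $\pi^+\pi^-$ width of $\Lambda_b(5920)$ is 2.0–2.8 times that of $\Lambda_b(5912)$. The ratio of $\pi^0\pi^0$ to $\pi^+\pi^-$ is 2.4–2.5 for $\Lambda_b(5912)$ and about 1.5 for $\Lambda_b(5920)$.

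The $\Lambda_c(2625)$ entry uses the same couplings and is rougher, because the static and threshold approximations are poorer there. It is compatible with the limit of about 240 keV implied by Refs. [2,3].

### 3.2 $1D$ states

By Section 2.1, the D-wave $\Lambda_Q$ multiplets with $j^P=1^+$ and $3^+$ have no direct coupling to $\Lambda_Q\pi\pi$ at second order. Each $2^+$ multiplet has one, and Eq. (5) fixes it.

For $\Lambda_b(6146)$ and $\Lambda_b(6152)$ we have $\Delta\simeq530$ MeV [4], and Eq. (8) gives $|R(\Delta/2)|\le2.7\ \mathrm{GeV}^{-1}$. However, the P-wave $\Sigma_b$ poles lie just outside these Dalitz plots, so a contact term does not represent them adequately. We therefore quote no D-wave widths.

## 4 Discussion and conclusion

We have shown that the leading direct coupling of an isoscalar pion pair is fixed by the baryon spectrum and the single-pion couplings whenever the transition changes the light spin or parity. The axial-charge algebra then confines it to an interval, which is optimal for the P-wave $\Lambda_Q$ doublet.

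Equation (12) explains the disagreement with Refs. [11,12]. In the linear chiral model of Ref. [10], the S-wave vertex has a nonderivative part equal to $\omega$. The term $\boldsymbol\epsilon\cdot\mathbf P$ is then needed to complete the bracket in Eq. (12), and in the heavy-quark limit that model has $c=0$. In Refs. [11,12] the S-wave vertex is already proportional to the pion energy, so the pole terms vanish by themselves as $p_1\to0$. The added term tends to $g\,\boldsymbol\epsilon\cdot\mathbf p_2/F^2\ne0$ and violates Adler's condition. This conclusion does not rely on assumptions 1–4.

An asymmetric $\pi\pi$ mass spectrum has been read as a sign of the direct process [11,12], but it is not one by itself. At $\mathbf P=0$, Bose symmetry makes the amplitude even in $\mathbf p_1$, while parity makes it odd. It therefore vanishes at the upper end of the spectrum for any mechanism.

A better probe of $c$ is the structure $(E_1-E_2)\,\boldsymbol\epsilon\cdot(\mathbf p_1-\mathbf p_2)$. Apart from the $d$ term, its coefficient in Eq. (9) is

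$$
\frac1{2F^2}\left[\frac{gh\,\omega}{(\delta-E_1)(\delta-E_2)}-c\right].
$$

Neither $\sigma$ exchange nor S-wave rescattering contributes to it. A fit of Eq. (9) to the Belle Dalitz plot would thus test Eq. (17).

The results have the following limitations.

- Equations (5), (7) and (8) are exact only under assumptions 1–4. Continuum states, and a broad $j^P=0^-$ $\Sigma_Q$ level, lie outside the zero-width approximation.
- The ranges in Table 3 are not complete error bands. The third-order terms other than Eq. (13) are not calculated, and dimensional analysis suggests they are 10–15% of the amplitude. Recoil, Coulomb and further isospin-breaking effects are also omitted.
- The value of $h$ is taken from the charm sector and has $1/m_c$ corrections. The unitarized model of Ref. [9] finds widths of tens of keV. Equations (11) and (16) can be used with any other $h$.
- The isovector direct term, the analogue of the $\rho$ channel of Ref. [5], is not constrained here.
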